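# Existence and Stability of Complete Delocalization in Periodic Structures with Arbitrarily Many Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubic spring inside a defective unit can undo the localization caused by the defect. This effect, complete delocalization, has been known for one or two defects from numerical continuation and a one-harmonic approximation. We prove it for the full equations of motion and for any number of defects, including a lattice in which every unit is defective. The result holds in any dimension and extends to nonuniform mode shapes. Its bounds are explicit and independent of the lattice size, and they cover the parameter values of the original study. We show that damping always leaves a nonzero residual in the fundamental harmonic, whereas the free response has none. We prove asymptotic stability below the pass band for hardening defects and above it for softening defects. Inside the band, we obtain a closed-form stability criterion in the weakly nonlinear limit. For a defect far from the ends of a chain, the band center is the exact limit of the frequencies that are stable for every defect strength.

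## I. Introduction

Vibrations of a periodic structure tend to localize once its units cease to be identical. One defect can bind a mode [1], and random defects can confine all of them [2]. Nonlinearity is a further source of localization, through discrete breathers [3], but it can also oppose disorder. Examples include extended periodic orbits in disordered lattices [4] and enhanced transport in disordered granular chains [5].

Yousefzadeh and Daraio [6] found a particularly strong form of this opposition. In a chain of 14 units with one or two Duffing defects, they computed stable responses in which all units move together. They predicted the required amplitude by setting the first harmonic of the defect force to zero. Their paper leaves three questions open: an exact proof that these states exist and are stable, an extension to general modes, and a prediction of the instability that ends the stable branch. We know of no later work that settles them.

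The usual existence proofs for periodic orbits in lattices continue a solution from the uncoupled limit [7,8]. Such perturbative arguments are poorly suited to the present problem. In Ref. [6] the defect is twenty times stronger than the coupling, the damping is light, and the forcing is resonant.

This paper addresses all three questions. The existence proof rests on a power balance, which shows that the part of the defect force that cannot be tuned away is of second order in the higher harmonics. The stability proof reduces the whole lattice to two inequalities per unit.

Section II defines the model. Section III states the delocalization results, and Section IV proves them. Sections V and VI treat stability outside and inside the pass band. Section VII covers the free response, and Sections VIII and IX discuss and summarize the results.

## II. Mathematical Model

We study $N\ge2$ units governed by

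$$
\ddot u_n+2\zeta\dot u_n+u_n+(Ku)_n-\kappa_nu_n+\alpha_nu_n^3=\mathrm{Re}\,(F_ne^{i\Omega t}).\tag{1}
$$

The coupling matrix $K$ is real, symmetric and positive semidefinite. A number $d$ bounds both $K_{nn}$ and $\sum_{j\ne n}|K_{nj}|$ for all $n$, so $0\le K\le 2d$. The defects occupy a nonempty set $\mathcal D=\{n:\kappa_n\neq0\}$, and $\alpha_n=0$ elsewhere. We write $\kappa=\max_n|\kappa_n|$. A defect with $\kappa_n>0$ will need $\alpha_n>0$ and is called hardening. One with $\kappa_n<0$ is called softening.

The model of Ref. [6] is the chain with free ends and nearest-neighbor coupling $k_c$. It has $d=2k_c$, $\kappa_n=-k_d$ at the defect, and the pass band $1\le\Omega^2\le1+4k_c$. We call it the *reference chain* when $\zeta=0.005$ and $k_c=0.01$.

Set

$$
\sigma=1-\Omega^2,\qquad\gamma=2\zeta\Omega,\qquad Z_m=1-m^2\Omega^2+im\gamma+K .
$$

Choose a target profile $\varphi\in\mathbb C^N$ with $\max_n|\varphi_n|=1$ and $\mu=\min_{n\in\mathcal D}|\varphi_n|>0$. We apply the force

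$$
F=A\,Z_1\varphi,\qquad A>0,\tag{2}
$$

to which the defect-free lattice responds with $A\,\mathrm{Re}(\varphi e^{i\Omega t})$. Complete delocalization corresponds to $\varphi_n\equiv1$ with $K\varphi=0$. The force is then uniform, with magnitude $A\sqrt{\sigma^2+\gamma^2}$. Other choices of $\varphi$ give the other modes.

The small parameter of the problem compares the defects with the gap between the third harmonic and the top of the band:

$$
\varepsilon=\kappa/D,\qquad D=9\Omega^2-1-2d>0 .
$$

We also need

$$
\chi=\max_n\sum_{j\in\mathcal D}|(Z_1^{-1})_{nj}|,\qquad
\Lambda=\begin{cases}9&\text{for one defect},\\(9\gamma+3d)\chi&\text{otherwise}.\end{cases}
$$

As in Ref. [6], localization is measured by $\mathrm{IPR}=\sum_n U_n^4/(\sum_n U_n^2)^2$ and $M=-\log_N\mathrm{IPR}$, where $U_n^2$ is twice the time average of $u_n^2$. Equal amplitudes give $N\cdot\mathrm{IPR}=1$ and $M=1$.

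## III. Delocalization in a Lattice with Arbitrary Defects

The first result says that cubic springs can always be tuned to restore the defect-free response, up to a controlled error.

**Theorem 1.** *Let $\zeta>0$, and suppose that*

$$
\varepsilon\le\frac{\mu}{20},\qquad \delta:=\frac{\Lambda\varepsilon^2}{3\mu}\le\frac{\mu}{25}.\tag{3}
$$

*For every $A>0$ there are coefficients $\alpha_n$, $n\in\mathcal D$, such that Eqs. (1) and (2) have a periodic solution*

$$
u_n=A\big[\mathrm{Re}(a_ne^{i\Omega t})+h_n\big],\qquad |a_n-\varphi_n|\le\delta,\qquad|h_n|\le\varepsilon/2,\tag{4}
$$

*where $h$ contains only odd harmonics $h_m$ with $m\ge3$. The products $\alpha_nA^2$ do not depend on $A$, and*

$$
\alpha_nA^2|a_n|^2=\frac{4\kappa_n}{3(1+\vartheta_n)},\qquad|\vartheta_n|\le0.6\,\varepsilon/\mu.\tag{5}
$$

*For one defect, the second condition in (3) follows from the first, and also $\|a-\varphi\|_2\le\delta$ and $\sum_m\|h_m\|_2\le\varepsilon/2$.*

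With one defect no tuning is needed: any given $\alpha_n$ of the same sign as $\kappa_n$ is accommodated by the choice of $A$. With several defects, Eq. (5) reduces at leading order to the equal-ratio rule of Ref. [6].

The constant $\chi$ is bounded independently of $N$. For a chain with free ends, at any frequency and for any set of defects,

$$
\chi\le\frac{1.78}{\gamma}\Big(1+\frac{\sqrt2\,k_c}{\gamma}\Big).\tag{6}
$$

A size-independent bound also holds for rectangular lattices in any dimension. In the uniform case, Theorem 1 gives

$$
N\cdot\mathrm{IPR}-1\le
\begin{cases}41\,\varepsilon^4/N&\text{for one defect},\\0.3\,(4\delta+\varepsilon^2/4)^2&\text{in general}.\end{cases}\tag{7}
$$

Consider the reference chain with $\kappa\le0.2$ and any $\Omega\ge0.9$, a range that contains the whole pass band. Then $D\ge6.25$ and $\varepsilon\le0.032$.

- **One defect.** For $N=14$, Eq. (7) gives $1-M<1.2\times10^{-6}$. This is smaller than the tolerance $10^{-5}$ used in the computations of Ref. [6]. By Eq. (5), $A$ lies within 1.3% of the value $\sqrt{4\kappa_n/(3\alpha_n)}$ predicted there.
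- **Full disorder.** Equation (6) gives $\Lambda\le72$, so $\delta\le0.0246$. Every unit may carry its own defect $\kappa_n\in[-0.2,0.2]$, and still $N\cdot\mathrm{IPR}\le1.003$ for every $N$.

The residual in Eq. (4) cannot be removed.

**Proposition 2.** *Let $\zeta>0$. No solution of Eqs. (1) and (2) with period $2\pi/\Omega$ has fundamental harmonic exactly $A\varphi$, whatever the $\alpha_n$. If the force is uniform and at least one unit is defect-free, no such solution has a uniform fundamental harmonic.*

With damping and Duffing defects, complete delocalization is therefore necessarily approximate.

## IV. Analytical Construction of the Delocalized State

Put $\tau=\Omega t$, $u=Ax$ and $\beta_n=\alpha_nA^2$. Primes denote derivatives in $\tau$. We write periodic functions as $y=\sum_{m\ge0}\mathrm{Re}(y_me^{im\tau})$ and set $\langle y\rangle=\pi^{-1}\int_0^{2\pi}y\,d\tau$. In terms of the defect force $g_n=-\kappa_nx_n+\beta_nx_n^3$, Eq. (1) becomes

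$$
Z_1(x_1-\varphi)+g_1=0,\qquad Z_mx_m+g_m=0\quad(m\ne1).\tag{8}
$$

Here $x_m$ and $g_m$ are vectors of harmonic amplitudes, with components $x_{n,m}$ and $g_{n,m}$. Since $g_n$ is a function of $x_n$, it does no work over a period. Hence $\langle x_n'g_n\rangle=0$, which reads

$$
\sum_{m\ge1}m\,\mathrm{Im}\,(\bar x_{n,m}\,g_{n,m})=0\quad\text{for each }n.\tag{9}
$$

**Proof of Theorem 1.** We use Schauder's theorem: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point. (Ref. [9] applies it to breathers.) The norm $\|y\|=\sum_m\max_n|y_{n,m}|$ is submultiplicative under unit-by-unit products.

Let $H=\varepsilon/2$. Let $\mathcal C$ be the set of functions $x=\mathrm{Re}(ae^{i\tau})+h$, with $h$ made of odd harmonics $m\geq3$, such that

$$
\max_n|a_n-\varphi_n|\le\delta,\qquad\sum_{m\ge3}m^2\max_n|h_{n,m}|\le9H.\tag{10}
$$

This set is convex and compact in $\|\cdot\|$. On it, $\|h\|\le H\le1/40$.

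*Tuning the springs.* For $n\in\mathcal D$, write $x_n=\rho_n(c_n+e_n)$. Here $\rho_n=|a_n|\in[0.96\mu,1.04]$, $c_n$ is a cosine of unit amplitude, and $e_n=h_n/\rho_n$. Then

$$
\|e\|\le\eta:=\frac{\varepsilon}{1.92\,\mu}\le\frac1{38.4}.
$$

Define $\vartheta_n$ by $\langle c_n(c_n+e_n)^3\rangle=\tfrac34(1+\vartheta_n)$. The third harmonic of $c_n^3$ has amplitude $1/4$, so

$$
|\vartheta_n|\le\eta+4\eta^2+\tfrac43\eta^3\le1.11\,\eta .
$$

Choose $\beta_n=4\kappa_n/[3\rho_n^2(1+\vartheta_n)]$, which is Eq. (5). This choice gives $|\beta_n|\rho_n^2\le1.374\,\kappa$ and cancels the in-phase part of the defect force:

$$
\mathrm{Re}\,(\bar a_n\,g_{n,1})=0.\tag{11}
$$

*Higher harmonics.* The part of $g$ with $m\ge3$ has norm at most

$$
\kappa H+1.374\,\kappa\times1.04\,\big[\tfrac14+(1+\eta)^3-1\big]\le0.497\,\kappa<\kappa/2 .
$$

For $m\geq3$ a Neumann series bounds $Z_m^{-1}$, in both the maximum and the Euclidean norm, by

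$$
(m^2\Omega^2-1-2d)^{-1}\le 9/(m^2D).
$$

Therefore $\tilde h_m=-Z_m^{-1}g_m$ satisfies the second condition in (10). For one defect, $g_m$ has a single nonzero entry, and the same estimate gives $\sum_mm^2\|\tilde h_m\|_2\le9H$.

*Fundamental harmonic.* Define

$$
p_n=-\sum_{m\ge3}m\,\mathrm{Im}\big(\overline{\tilde h_{n,m}}\,g_{n,m}\big),
$$

which vanishes outside $\mathcal D$. Substituting $g_m=-Z_m\tilde h_m$ gives

$$
p_n=\sum_{m\ge3}\Big[\gamma m^2|\tilde h_{n,m}|^2+m\sum_{j\ne n}K_{nj}\,\mathrm{Im}\big(\overline{\tilde h_{n,m}}\,\tilde h_{j,m}\big)\Big].
$$

Thus $|p_n|\le(9\gamma+3d)H^2$. The coupling terms cancel in $\sum_np_n$. For one defect, it follows that

$$
0\le p_n=\gamma\sum_mm^2\|\tilde h_m\|_2^2\le9\gamma H^2 .
$$

Set $r_n=ip_n/\bar a_n$ on $\mathcal D$ and $r_n=0$ elsewhere, and let $\tilde a=\varphi-Z_1^{-1}r$. Then

$$
\max_n|\tilde a_n-\varphi_n|\le\frac{\Lambda H^2}{0.96\,\mu}\le\delta .
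$$

For one defect this follows, in the Euclidean norm, from $\|Z_1^{-1}\|_2\le1/\gamma$. The damping cancels from that bound, which is why resonance causes no difficulty.

*Fixed point.* The map $(a,h)\mapsto(\tilde a,\tilde h)$ is continuous and sends $\mathcal C$ into itself, so it has a fixed point. There, Eq. (8) holds for $m\ne1$, and Eq. (9) gives $\mathrm{Im}(\bar a_ng_{n,1})=p_n$. Together with Eq. (11), this shows that $g_1=r$. Equation (8) therefore holds for $m=1$ as well. By (10), $x$ is twice continuously differentiable, so it is a classical solution. ∎

**Proof of Eq. (6).** We have $Z_1^{-1}=-i\int_0^\infty e^{(i\sigma-\gamma)t}e^{itK}dt$. Reflection at the free ends embeds the finite chain in the infinite one, whose propagator has entries of modulus $|J_j(2k_ct)|$. The Bessel functions satisfy $\sum_j(1+j^2)J_j(s)^2=1+s^2/2$. The Cauchy–Schwarz inequality then gives

$$
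\|e^{itK}\|_\infty\le\sqrt{\pi\coth\pi}\,\sqrt{1+2k_c^2t^2}\le1.78\,(1+\sqrt2\,k_ct).
$$

Integration yields Eq. (6). On a rectangular lattice the propagator factorizes, so the last bound is raised to the power of the dimension and the integral remains finite. ∎

**Proof of Eq. (7).** The quantity $N\cdot\mathrm{IPR}-1$ is the variance over $n$ of

$$
U_n^2/A^2=|a_n|^2+\sum_m|h_{n,m}|^2,
$$

divided by its squared mean. These numbers lie in $[(1-\delta)^2,(1+\delta)^2+H^2]$. Their variance is at most a quarter of the squared length of this interval, which gives the general bound.

For one defect, $\delta=3\varepsilon^2$. The vector with entries $U_n^2/A^2-1$ then has Euclidean norm at most $(2+\delta)\delta+H^2\le6.28\,\varepsilon^2$, which gives the other bound. ∎

**Proof of Proposition 2.** If the fundamental of $x$ equals $\varphi$, then $g_1=0$. Summing Eq. (9) over $n$ and using Eq. (8) gives $\gamma\sum_{m\ge2}m^2\|x_m\|_2^2=0$. Each $x_n$ is therefore a constant plus $\mathrm{Re}(\varphi_ne^{i\tau})$.

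At a defect, the third-harmonic equation now reads $\beta_n\varphi_n^3/4=0$, so $\beta_n=0$. Then $g_{n,1}=-\kappa_n\varphi_n\ne0$, a contradiction.

For the second statement, the equation of a defect-free unit forces any uniform fundamental to equal $A\varphi$. ∎

## V. Stability Outside the Pass Band

**Theorem 3.** *The solution constructed above is asymptotically stable, and all its Floquet exponents have real part $-\zeta$, in each of the following cases.*

*(a) All defects are hardening, and*

$$
\tfrac14(1+2d+3.4\,\kappa)<\Omega^2\le1-1.01\,\zeta^2-5d\,(\varepsilon/\mu)^2 .
$$

*(b) All defects are softening, $\zeta^2+1.4\,\kappa<1$, and $\Omega^2\ge1+2d+9\kappa\varepsilon/\mu$.*

For the uniformly forced reference chain with $\kappa\le0.2$, case (a) covers $0.9\le\Omega\le0.9999$, and case (b) covers $\Omega\ge1.042$. Both hold for every length and every arrangement of defects. At $\Omega=0.9999$, the ratio $|F_n|/A$ is within 0.02% of its minimum, so case (a) reaches almost to the onset of delocalization. Asymptotic stability with exponents off the imaginary axis also implies that the state survives sufficiently small errors in the $\alpha_n$.

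**Proof.** Small perturbations $v$ obey

$$
\Omega^2v''+\gamma v'+(1+K+V)v=0,\tag{12}
$$

where $V$ is diagonal and $\pi$-periodic, with $V_n=-\kappa_n+3\beta_nx_n^2$. The estimates of Section IV give

$$
V_n=\kappa_n(4c_n^2-1)+R_n,\qquad
|R_n|\le4\kappa\Big[\frac{(1+\eta)^2}{1-1.11\eta}-1\Big]\le\frac{7\kappa\varepsilon}{\mu}\le0.35\,\kappa.\tag{13}
$$

The standard substitution $v=e^{-\zeta t}w$ removes the damping (compare Ref. [10]):

$$
\Omega^2w''+Qw=0,\qquad Q=1-\zeta^2+K+V.\tag{14}
$$

It suffices to show that all multipliers of Eq. (14) lie on the unit circle. We use the counting argument behind Krein's theory [11] and Aubry's band analysis [12].

Let $\lambda_1(\psi)\ge\lambda_2(\psi)\ge\dots$ be the eigenvalues of $\Omega^2\partial_\tau^2+Q$ under the condition $w(\tau+\pi)=e^{i\psi}w(\tau)$. They depend continuously on $\psi$ and are determined, through the min–max principle, by the form

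$$
B[w]=\int_0^\pi\big(w^*Qw-\Omega^2|w'|^2\big)\,d\tau .
$$

Suppose that $N$ of these eigenvalues have opposite signs at $\psi=0$ and $\psi=\pi$. Their zeros supply $N$ independent Floquet solutions with multipliers on the open upper half circle. Complex conjugation supplies $N$ more, which accounts for all $2N$ multipliers.

*Case (a).* Equation (13) gives $Q<4\Omega^2$. Hence $B<0$ on the $\pi$-periodic functions of zero mean, a subspace of codimension $N$. Thus $\lambda_{N+1}(0)<0$.

It remains to show $\lambda_{2N}(\pi)>0$. Since $K\ge0$, we may drop $K$ from $B$. It is then enough to find, for each unit, a two-dimensional space of odd-harmonic functions on which $\mathcal H_n-\zeta^2$ is positive, where $\mathcal H_n=\Omega^2\partial_\tau^2+1+V_n$.

At a defect-free unit, $\cos\tau$ and $\sin\tau$ suffice, because $\sigma>\zeta^2$. At a defect we use $x_n$ and $x_n'$. Put $E_n=\Omega^2x_n''+x_n+g_n$. Then

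$$
\mathcal H_nx_n'=E_n',\qquad\mathcal H_nx_n=E_n+2\beta_nx_n^3 .
$$

The product $x_n'E_n$ is the derivative of a periodic function, so $\langle x_n\mathcal H_nx_n'\rangle=-\langle x_n'E_n\rangle=0$. Also $\langle x_nx_n'\rangle=0$. The form is therefore diagonal in this basis.

The fundamental of $E_n$ is $\sigma a_n+g_{n,1}$, and by Eq. (8) its remaining harmonics sum to $-\gamma h_n'-(Kh)_n$. Using Eq. (11), we obtain

$$
\begin{aligned}
\langle x_n'\mathcal H_nx_n'\rangle&=\sigma\rho_n^2-\langle h_n'(Kh')_n\rangle,\\
\langle x_n\mathcal H_nx_n\rangle&=\sigma\rho_n^2-\langle h_n(Kh)_n\rangle+2\beta_n\langle x_n^4\rangle .
\end{aligned}
$$

By (10) and $\beta_n>0$, both diagonal entries of $\mathcal H_n-\zeta^2$ are at least

$$
(\sigma-\zeta^2)\rho_n^2-9(2d+\zeta^2)H^2 .
$$

Since $9H^2/\rho_n^2<2.5\,(\varepsilon/\mu)^2\le1/160$, this is positive under hypothesis (a). Hence $\lambda_{N+1},\dots,\lambda_{2N}$ all change sign.

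*Case (b).* By Eq. (13), the mean of $Q$ is at least $1-\zeta^2-1.35\kappa>0$. Testing with constant vectors gives $\lambda_N(0)>0$.

At $\psi=\pi$, split a real odd-harmonic function $w$ into its fundamental and the remainder. Let $X$ and $Y$ be the norms of these two parts, computed from $\sum_n\langle(\cdot)^2\rangle$.

The factor $4c_n^2-1$ equals $1$ plus a second harmonic of amplitude $2$. As a quadratic form it is nonnegative on fundamentals, it couples a fundamental to the remainder with norm one, and it is bounded below by $-1$. Since $\kappa_n\le0$,

$$
\tfrac2\pi B[w]\le\Big(\sigma+2d+\frac{7\kappa\varepsilon}{\mu}\Big)X^2+2\kappa XY-(D-1.35\kappa)Y^2 .
$$

Now $D-1.35\kappa\ge0.93D$, so the last two terms add up to at most $1.08\,\kappa\varepsilon X^2$. Hypothesis (b) makes $B$ negative definite. Thus $\lambda_1(\pi)<0$, and $\lambda_1,\dots,\lambda_N$ all change sign. ∎

## VI. Onset of Instability Inside the Pass Band

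Inside the band, stability depends on the position of the defect. Consider a uniformly forced chain with free ends and one defect, of strength $\kappa_d$, at unit $n_d$. We take the weakly nonlinear limit: $\zeta$, $k_c$, $\kappa_d$ and $\sigma$ are fixed multiples of a parameter $s\to0^+$. The ratios between them are arbitrary.

Let $L=\sigma+K$, and let $G(\nu)$ be the diagonal entry of $(L-\nu)^{-1}$ at $n_d$. Define $q$ by $\sigma-\nu=2k_c(\cosh q-1)$ with $\mathrm{Re}\,q>0$. Matching the solutions $\cosh[(n-\frac12)q]$ and $\cosh[(N-n+\frac12)q]$ at the defect gives

$$
G=G_\infty\,\frac{\big(1+e^{-(2n_d-1)q}\big)\big(1+e^{-(2N-2n_d+1)q}\big)}{1-e^{-2Nq}},\qquad G_\infty=\frac1{2k_c\sinh q}.\tag{15}
$$

Stability is decided by the function

$$
W(\nu)=1+\kappa_d\,[G(\nu)+G(-\nu)].\tag{16}
$$

**Theorem 4.** *(a) Fix $N$ and $n_d$. For small $s$, the delocalized state is asymptotically stable if $W$ has no zero with $\mathrm{Im}\,\nu\ge2\zeta$. It is unstable if $W$ has a zero with $\mathrm{Im}\,\nu>2\zeta$.*

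*(b) Let $\kappa_d>0$ and $\Omega^2\le1+2k_c$. Then the stable alternative holds whenever the defect is far enough from both ends.*

*(c) Let $\Omega^2>1+2k_c$. Then $\mathrm{Re}\,G_\infty(2i\zeta)<0$. If $2\kappa_d\,|\mathrm{Re}\,G_\infty(2i\zeta)|>1$, the unstable alternative holds whenever the defect is far enough from both ends.*

*For softening defects, the two sides of the band center are exchanged.*

**Proof.** (a) Write $v=\mathrm{Re}(be^{i\tau})$ and $v'=\mathrm{Re}(ibe^{i\tau})$. Equation (12) becomes

$$
b'=ie^{-i\tau}\,\Omega^{-2}\big[\gamma v'+(L+V)v\big],
$$

whose coefficients are $O(s)$. By Eqs. (4) and (13), $V=\kappa_d(1+2\cos2\tau)P+O(s^2)$, where $P$ projects onto unit $n_d$. The monodromy matrix is therefore $I+2\pi\mathcal B+O(s^2)$, where $\mathcal B$ is the averaged coefficient matrix. In the variables $(\mathrm{Re}\,b,\mathrm{Im}\,b)$,

$$
\mathcal B=-\zeta I+\frac12\begin{pmatrix}0&-L\\L+2\kappa_dP&0\end{pmatrix}.
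$$

Its eigenvalues are $-\zeta\pm i\nu/2$, where $\nu^2$ is an eigenvalue of $L(L+2\kappa_dP)$. For nonreal $\nu$, the rank-one determinant formula gives

$$
\det\big(L^2+2\kappa_dLP-\nu^2\big)=\det(L^2-\nu^2)\,W(\nu),
$$

and the first factor on the right is nonzero. Since $W$ is even, (a) follows.

(b) Let $\xi=\sigma+2k_c$, so that $\xi\ge0$ is the hypothesis. We have $G_\infty(\nu)=\int\mathcal N(\ell)(\ell-\nu)^{-1}d\ell$, with the density of states

$$
\mathcal N(\ell)=\pi^{-1}\big[4k_c^2-(\ell-\xi)^2\big]^{-1/2}\quad\text{on }|\ell-\xi|<2k_c .
$$

Putting $z=\nu^2$,

$$
f_\xi(z):=G_\infty(\nu)+G_\infty(-\nu)=\int_0^\infty\frac{\Gamma(\ell)\,d\ell}{\ell^2-z},\qquad\Gamma(\ell)=2\ell\,[\mathcal N(\ell)-\mathcal N(-\ell)] .
$$

Note that $f_{-\xi}=-f_\xi$, and in particular $f_0=0$. We claim that for $\xi>0$ the function $f_\xi$ is positive on $z<0$, and that $1+\kappa_df_\xi$ has no nonreal zero. If $\xi\ge2k_c$, then $\Gamma\ge0$ and both statements are immediate.

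If $0<\xi<2k_c$, then $\Gamma$ changes sign once, from negative to positive, at $\ell_0=2k_c-\xi$. Consider

$$
\Psi(z):=(z-\ell_0^2)f_\xi(z)=-\int_0^\infty\Gamma\,d\ell+\int_0^\infty\frac{(\ell^2-\ell_0^2)\,\Gamma}{\ell^2-z}\,d\ell .
$$

The last numerator is nonnegative, so $\mathrm{Im}\,\Psi$ has the sign of $\mathrm{Im}\,z$. Therefore

$$
(z-\ell_0^2)(1+\kappa_df_\xi)=z-\ell_0^2+\kappa_d\Psi
$$

has no nonreal zero.

Moreover, $\Psi$ increases strictly on $z<0$. It tends to $0$ as $z\to0^-$, because $G_\infty$ has a purely imaginary limit inside the band. Hence $\Psi<0$ and $f_\xi>0$ on $z<0$, which proves the claim.

The infinite chain thus has no zero of $W$ in $\mathrm{Im}\,\nu>0$. For finite chains, $W\to1$ as $|\nu|\to\infty$, uniformly in $N$ and $n_d$. On bounded parts of $\mathrm{Im}\,\nu\ge2\zeta$, $\mathrm{Re}\,q$ is bounded away from zero. There, by Eq. (15), $G\to G_\infty$ uniformly as the defect recedes from both ends. This proves (b).

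(c) For $\xi<0$ we have $2\,\mathrm{Re}\,G_\infty(2i\zeta)=-f_{-\xi}(-4\zeta^2)<0$. The function $W(iy)=1+2\kappa_d\,\mathrm{Re}\,G(iy)$ is real and tends to $1$ as $y\to\infty$. Under the stated condition it is negative at $y=2\zeta$, once the defect is far from the ends. It therefore vanishes at some $y>2\zeta$.

The statement about softening defects follows from $\kappa_df_\xi=(-\kappa_d)f_{-\xi}$. ∎

Equations (15) and (16) locate the loss of stability in this limit. A zero that crosses the line $\mathrm{Im}\,\nu=2\zeta$ with $\mathrm{Re}\,\nu\ne0$ carries a complex pair of multipliers across the unit circle. This is the linear signature of the torus bifurcation seen in Ref. [6].

The distance from the ends is essential in (b). For $n_d=1$ and $N\to\infty$, Eq. (15) gives $G=1/[k_c(e^q-1)]$. Inside the band, $q$ becomes imaginary as $\nu\to i0$, so $W\to1-\kappa_d/k_c$. An end defect with $\kappa_d>k_c$ is therefore unstable at any given frequency in the band, provided that $\zeta/k_c$ is small and $N$ is large. This agrees with the observation in Ref. [6] that instability sets in earlier near a boundary. It also shows that Theorem 3(a), which allows any position, cannot in general be extended into the band.

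## VII. Delocalization of the Free Response

Without damping, the obstruction of Proposition 2 disappears.

**Theorem 5.** *Let $\zeta=0$ and $F=0$. Let $\varphi$ be any real normal mode of the defect-free lattice, with natural frequency $\Omega$, and suppose that $\mu>0$ and $\varepsilon\le\mu/20$. For every $A>0$ there are coefficients $\alpha_n$ obeying Eq. (5) for which Eq. (1) has a periodic solution of the form (4) with $a=\varphi$ exactly.*

**Proof.** Restrict $\mathcal C$ to $a=\varphi$ and real $h_m$. All $Z_m$ and $g_m$ are then real, so $h\mapsto\tilde h$ maps this set into itself and has a fixed point. Because $g_1$ is real, Eq. (11) gives $g_1=0$. Since $Z_1\varphi=0$, Eq. (8) holds for every $m$. ∎

Both the frequency and the fundamental profile of the mode are thus recovered exactly, for defects of either sign. In Ref. [6], continuation of the defect mode did not produce a delocalized free vibration of the softening system. Theorem 5 shows that one exists nonetheless, at $\Omega=1$.

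## VIII. Discussion

Proposition 2 traces the residual localization to the power dissipated by the higher harmonics. A related obstruction, in which damping spoils the cancellation of a generated harmonic, is analyzed in Ref. [13].

The residual disappears if the defect generates no harmonics on the target orbit. Position-dependent inertia is known to permit exactly harmonic motion [14] and to balance a cubic spring [15]. Adding the kinetic energy $\alpha_nu_n^2\dot u_n^2/(4\Omega^2)$ to a defective unit changes its defect force to

$$
-\kappa_nu_n+\alpha_nu_n^3+\frac{\alpha_n}{2\Omega^2}\big(u_n^2\ddot u_n+u_n\dot u_n^2\big).
$$

On a harmonic motion of frequency $\Omega$ and amplitude $U$, this force equals $(\alpha_nU^2/2-\kappa_n)u_n$. The choice $\alpha_n=2\kappa_n/(A|\varphi_n|)^2$ therefore makes the defect-free response an exact solution, for any damping and any number of defects. In the uniform case, $M=1$ exactly.

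The linearized defect force is then $\kappa_n[(\cos^2\!\tau\,v')'+3\cos^2\!\tau\,v]$. It maps $\cos\tau$ to $2\kappa_n\cos\tau$ and $\sin\tau$ to zero. The averaged matrix $\mathcal B$ is unchanged, so Theorem 4 applies to this exact state as well.

The results have several limits. With more than one defect, Theorem 1 requires the cubic coefficients to be tuned to the operating point. Theorem 3 gives a decay rate independent of $N$, but it does not estimate the basin of attraction or treat mixtures of hardening and softening defects. Theorem 4 is asymptotic and carries no error bound at finite $s$. We make no stability claim for the free vibrations.

## IX. Conclusion

We proved that Duffing defects can restore the response of a defect-free lattice, with explicit errors that do not grow with the lattice size. The proof allows any number of defects and any target profile without a node at a defect, subject to the bounds (3). It applies at the parameter values for which the phenomenon was first computed.

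With damping, the restoration is never exact for purely cubic defects, but it is asymptotically stable on an explicit range of frequencies. In the weakly nonlinear limit, one scalar function decides stability inside the band, and a hardening defect deep inside a chain remains stable up to the band center. Without damping, the frequency and fundamental profile of the target mode are recovered exactly.
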